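\documentclass{amsart}

\usepackage{amssymb,mathtools}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\one}{\mathbf{1}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FSexp}{\operatorname{FSexp}}
\newcommand{\Ndim}{\operatorname{Ndim}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\Hom}{\operatorname{Hom}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\setlist[enumerate]{leftmargin=2.2em,font=\upshape}
\setlist[enumerate,1]{label=(\alph*)}

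\begin{document}

\title{On Frobenius--Schur exponent bounds via congruences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Czenky, Plavnik, and Schopieray proved optimal bounds for a prime power Frobenius--Schur exponent of a modular fusion category in terms of the norm of its global dimension. We give a short, elementary proof of their theorem, including its statements about the extremal cases. The proof needs neither the congruence subgroup property and the resulting Galois symmetry of the $T$-matrix, nor the Cauchy theorem, nor any classification result. These are replaced by a congruence for the trace of one braid and a division of polynomials. The argument shows that the bounds are instances of a divisibility which holds for every exponent.
\end{abstract}

\maketitle

\section{Introduction}

For a character $\chi$ of a finite group and a prime $\ell$, the congruence $\chi(g)^\ell\equiv\chi(g^\ell)\pmod\ell$ ties the arithmetic of the character table to the orders of the group elements. In a modular fusion category $\C$ over $\CC$, the $S$-matrix stands in for the character table, and the exponent of the group is replaced by the Frobenius--Schur exponent $\FSexp(\C)$, which is the order of the $T$-matrix \cite[Theorem 7.7]{NS1}. We show that a congruence of the same kind is enough to bound $\FSexp(\C)$ by the global dimension $\dim(\C)$.

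Etingof showed that $\FSexp(\C)$ divides $\dim(\C)^{5/2}$ as an algebraic integer \cite[Theorem 5.1]{Etingof}, following a similar result for Hopf algebras \cite{EG}. For prime power exponents, the optimal bounds were found by Czenky, Plavnik, and Schopieray \cite[Theorem 4.3, Proposition 4.1]{CPS}. Write $\Ndim(\C)$ for the product of the $d:=[\QQ(\dim(\C)):\QQ]$ distinct Galois conjugates of $\dim(\C)$, and put $c_2:=8$ and $c_p:=2p/(p-1)$ for odd primes $p$. We reprove their result in full (Theorem \ref{thm:main}).

\begin{theorem*}[Czenky--Plavnik--Schopieray]
Suppose the Frobenius--Schur exponent of a modular fusion category $\C$ is a power of a prime $p$. Then
\[
\FSexp(\C)\leq\begin{cases}\Ndim(\C)&\text{for odd }p,\\ 4\cdot\Ndim(\C)&\text{for }p=2,\end{cases}
\]
and equality occurs for every $p$. In addition $\FSexp(\C)\leq c_p\cdot\Ndim(\C)^{1/d}$. If $\dim(\C)\notin\ZZ$, then $\FSexp(\C)<\Ndim(\C)$ unless $\C$ is a Fibonacci modular fusion category.
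\end{theorem*}

The proof in \cite{CPS} estimates the sizes of Galois orbits of simple objects, and it depends on three substantial theorems. The orbits are bounded from below by the Galois symmetry of the normalized $T$-matrix \cite[Theorem II]{DLN}, which rests on the congruence subgroup theorem \cite{NS2}. The Cauchy theorem \cite[Theorem 3.9]{BNRW} makes $\Ndim(\C)$ a power of $p$, so that the estimates can be rounded. The last assertion for $p=2$ is reduced to a list of quadratic integers and is settled with the classification of transitive modular fusion categories \cite{NWZ}. The orbit count is also used in the recent work \cite[Section 4]{Li}.

None of these theorems is used in our proof, and neither is the representation of $\mathrm{SL}(2,\ZZ)$. We need only the basic identities recalled in Section \ref{sec:fusion}, the arithmetic of cyclotomic fields, and Dirichlet's theorem on primes in progressions. With $N:=\FSexp(\C)$ and $\zeta$ a primitive $N$th root of unity, there are two steps.
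\begin{enumerate}[label=(\arabic*)]
\item If $\zeta\mapsto\zeta^a$ fixes every character of the Grothendieck ring, then $a^2\equiv1\pmod N$ (Lemma \ref{lem:square}). This is read off from the trace of the cyclic braid on $X^{\otimes\ell}$, reduced modulo a prime $\ell\equiv a\pmod N$.
\item The product of the numbers $\zeta-\zeta^a$, over those $a$ which move a given character, divides $\dim(\C)$ (Lemma \ref{lem:product}). This is the factor theorem for polynomials.
\end{enumerate}
Together they show that $\dim(\C)$ is nearly divisible by $N$ (Proposition \ref{prop:general}), and the theorem follows. No hypothesis on $N$ enters until the end, so we also obtain
\[
\FSexp(\C)\leq\Big(\prod_{p\mid\FSexp(\C)}c_p\Big)\cdot\Ndim(\C)^{1/d}
\]
for all modular fusion categories. The corresponding bound in \cite[Proposition 4.1]{CPS} has one factor $\Ndim(\C)^{1/d}$ for each prime. A further consequence is that $\FSexp(\C)$ always divides $4\cdot\Ndim(\C)$ (Corollary \ref{cor:divides}).

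Both steps have precedents. The statement of (1) is a known consequence of Galois symmetry; see \cite{Bantay,DLN}, \cite[Lemma 2.6]{BNRW2}, and, for premodular categories, \cite[Section 6]{Sch-Galois}. Only its direct proof is offered as new. The idea of reducing the trace of a rotation of an $\ell$th tensor power modulo $\ell$ comes from the proof of Cauchy's theorem for Hopf algebras by Kashina, Sommerh\"auser, and Zhu \cite{KSZ}, and the same mechanism underlies Murasugi's congruence for periodic knots \cite{Murasugi}. Step (2) is an explicit form of the statement that a formal codegree is divisible by the different of its character field, which for group rings goes back to Jacobinski's conductor formula \cite{Jacobinski}. A qualitative version for the dimension character appears in \cite[Section 3]{MSY}, and valuations of differences of character values are used for upper bounds on dimensions in \cite[Section 5]{Li}.

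Proposition \ref{prop:general} is sharp at a prime $p\geq5$ which divides $N$ exactly once (Remark \ref{rem:general}). We have not determined the best constants for higher prime powers.

\section{Preliminaries and notation}

\subsection{Modular fusion categories}\label{sec:fusion}

Throughout, $\C$ is a modular fusion category over $\CC$, with set of simple objects $\Oc(\C)$, braiding $c$, twist $\theta$, and $S$-matrix $S_{X,Y}:=\Tr(c_{Y,X}c_{X,Y})$. We write $[V:Z]$ for the multiplicity of $Z\in\Oc(\C)$ in an object $V$, and abbreviate
\[
N:=\FSexp(\C),\quad D:=\dim(\C),\quad n:=\Ndim(\C),\quad d:=[\QQ(D):\QQ],\quad\zeta:=e^{2\pi i/N}.
\]
The twists $\theta_X$, $X\in\Oc(\C)$, generate the group of $N$th roots of unity \cite[Theorem 7.7]{NS1}.

The following facts can be found in \cite[Sections 8.10, 8.13, 8.14]{EGNO}. The dimensions $\dim(X)=S_{\one,X}$ of simple objects are real and nonzero, and $D=\sum_X\dim(X)^2$. The twist satisfies $\theta_{V\otimes W}=(\theta_V\otimes\theta_W)c_{W,V}c_{V,W}$, and for simple $X$ the partial trace of $c_{X,X}$ is $\theta_X\,\mathrm{id}_X$. Taking traces in the first identity gives the balancing equation
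\begin{equation}\label{eq:balancing}
\theta_X\theta_YS_{X,Y}=\sum_{Z\in\Oc(\C)}[X\otimes Y:Z]\,\theta_Z\dim(Z).
\end{equation}
The characters of the Grothendieck ring are precisely the maps $\chi_X(Y):=S_{X,Y}/\dim(X)$ for $X\in\Oc(\C)$, with $\chi_\one=\dim$, and their values are algebraic integers. The matrix $S$ is symmetric, $S_{X^\ast,Y}=S_{X,Y^\ast}$, and $(S^2)_{X,Y}=\delta_{X,Y^\ast}D$. In terms of characters, with $f_X:=D/\dim(X)^2$, this reads
\begin{align}
\sum_{Y\in\Oc(\C)}\chi_X(Y^\ast)\chi_{X'}(Y)&=\delta_{X,X'}f_X,\label{eq:first}\\
\sum_{Y\in\Oc(\C)}\dim(Y)^2\chi_Y(V)\chi_Y(Z^\ast)&=D\cdot[V:Z].\label{eq:second}
\end{align}

By the definition of the Frobenius--Schur exponent \cite[Section 5]{NS1}, $\dim(X)$ equals the $N$th indicator of $X$, which is the trace of a linear operator whose $N$th power is the identity \cite{NS0}. Hence $\dim(X)\in\ZZ[\zeta]$, and \eqref{eq:balancing} gives $S_{X,Y}\in\ZZ[\zeta]$ (cf.\ \cite[Proposition 5.7]{NS2}). So all $\chi_X(Y)$ and $f_X$ lie in the ring of integers $\ZZ[\zeta]$ of $\QQ(\zeta)$, and both $f_X$ and $\dim(X)$ divide $D$. All conjugates of $\dim(X)$ are real, so all conjugates of $D$ are at least $1$.

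We call $\C$ \emph{Fibonacci} if $\Oc(\C)=\{\one,X\}$ with $X\otimes X\cong\one\oplus X$. The two parts of the next lemma are known \cite[Proposition 3.2]{Sch-norm}, \cite{Ostrik}; they are needed only for small values of $N$.

\begin{lemma}\label{lem:rank}
Let $r:=\rank(\C)$.
\begin{enumerate}
\item\label{rank:bound} We have $r^d\leq n$.
\item\label{rank:two} If $r=2$, then either $N=4$ and $D=2$, or $\C$ is Fibonacci and $N=n=5$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\alpha:=\prod_X\dim(X)^2$, a nonzero algebraic integer. For each automorphism $\sigma$ of $\QQ(\zeta)$, the inequality of arithmetic and geometric means gives $\sigma(D)\geq r\cdot\sigma(\alpha)^{1/r}$. Taking the geometric mean over $\sigma$ gives $n^{1/d}\geq r$.

Now let $\Oc(\C)=\{\one,X\}$, $X\otimes X\cong\one\oplus kX$, and $x:=\dim(X)$, so $x^2=1+kx$. From $(S^2)_{\one,X}=0$ we get $S_{X,X}=-1$, and \eqref{eq:balancing} becomes $\theta_X+\theta_X^{-1}=-kx$. If $k=0$, then $\theta_X=\pm i$ and $D=2$. Otherwise $x$ is irrational and has a conjugate greater than $k$, so $k^2<2$. Thus $k=1$, $\theta_X$ has order $5$, and $D=(5\pm\sqrt5)/2$.
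\end{proof}

\subsection{Galois action and congruences}\label{sec:galois}

Let $G:=(\ZZ/N\ZZ)^\times$, and for $a\in G$ let $\sigma_a$ be the automorphism $\zeta\mapsto\zeta^a$ of $\QQ(\zeta)$. For $X\in\Oc(\C)$ consider the subgroup
\[
G_X:=\{a\in G:\sigma_a\circ\chi_X=\chi_X\}.
\]
The following two lemmas are the core of the proof.

\begin{lemma}\label{lem:square}
If $a\in G_Y$ for all $Y\in\Oc(\C)$, then $a^2=1$.
\end{lemma}

\begin{proof}
By Dirichlet's theorem there is a prime $\ell\equiv a\pmod N$ not dividing $Nn$. We work in the ring of all algebraic integers modulo $\ell$. There the $\ell$th power map is additive, and $D$ is invertible because it divides $n$. Fix $X\in\Oc(\C)$ and put $m_Z:=[X^{\otimes\ell}:Z]$. For every $Y\in\Oc(\C)$,
\[
\chi_Y(X^{\otimes\ell})=\chi_Y(X)^\ell\equiv\sigma_a(\chi_Y(X))=\chi_Y(X),
\]
so $m_Z\equiv\delta_{X,Z}$ by \eqref{eq:second}.

Let $b_j$ be the braiding of the $j$th and $(j+1)$st factors of $X^{\otimes\ell}$, and let $\rho:=\theta_X\,b_1b_2\cdots b_{\ell-1}$. As $(b_1\cdots b_{\ell-1})^\ell$ is the full twist of $\ell$ strands, $\rho^\ell=\theta_{X^{\otimes\ell}}$. So the $m_Z$ eigenvalues $\mu_{Z,j}$ of $\rho$ on $\Hom(Z,X^{\otimes\ell})$ satisfy $\mu_{Z,j}^\ell=\theta_Z$. Computing $\Tr(\rho)$ first by $\ell-1$ partial traces and then by eigenvalues, we find
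\[
\theta_X^\ell\dim(X)=\sum_{Z\in\Oc(\C)}\sum_{j=1}^{m_Z}\mu_{Z,j}\dim(Z).
\]
Raising this to the $\ell$th power gives
\[
\theta_X^{\ell^2}\dim(X)^\ell\equiv\sum_{Z\in\Oc(\C)}m_Z\,\theta_Z\dim(Z)^\ell\equiv\theta_X\dim(X)^\ell.
\]
Since $\dim(X)$ divides $D$, it can be cancelled. Distinct $N$th roots of unity remain distinct modulo $\ell$, because their difference divides $N$. Hence $\theta_X^{\ell^2}=\theta_X$ for all $X$, i.e.\ $\ell^2\equiv1\pmod N$.
\end{proof}

\begin{lemma}\label{lem:product}
For every $X\in\Oc(\C)$, the product $\prod_{a\in G\setminus G_X}(\zeta-\zeta^a)$ divides $f_X$ in $\ZZ[\zeta]$.
\end{lemma}

\begin{proof}
Write $\chi_X(Y)=P_Y(\zeta)$ with $P_Y\in\ZZ[t]$, and let $P:=\sum_Y\chi_X(Y^\ast)P_Y\in\ZZ[\zeta][t]$. Then $P(\zeta^a)=\sum_Y\chi_X(Y^\ast)\,\sigma_a(\chi_X(Y))$, and $\sigma_a\circ\chi_X$ is again a character. By \eqref{eq:first}, $P(\zeta)=f_X$ and $P(\zeta^a)=0$ for $a\in G\setminus G_X$. So the monic polynomial $\prod_{a\in G\setminus G_X}(t-\zeta^a)$ divides $P$ in $\ZZ[\zeta][t]$. Now set $t=\zeta$.
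\end{proof}

\subsection{Examples}\label{sec:examples}

\begin{example}\label{ex:optimal}
For an odd prime power $q$, the nondegenerate quadratic form $j\mapsto e^{2\pi ij^2/q}$ on $\ZZ/q\ZZ$ defines a pointed modular fusion category with $N=n=q$. An Ising modular fusion category has dimension $4$ and twists $1$, $-1$, and a primitive $16$th root of unity \cite[Appendix B]{DGNO}, so it has $N=16=4n$.
\end{example}

\begin{example}\label{ex:sl2}
For a prime $p\geq5$, let $\mathcal{A}_p$ be the adjoint subcategory of the $\mathfrak{sl}_2$ category at level $p-2$. It is modular, with twists $e^{2\pi ik(k+1)/p}$ for $0\leq k\leq(p-3)/2$ and global dimension $p/|1-e^{2\pi i/p}|^2$. Thus $N=p$ and $n^{1/d}=p^{1-2/(p-1)}$.
\end{example}

\section{Bounds on the Frobenius--Schur exponent}\label{sec:FS}

We first allow $N$ to be arbitrary. For a prime power $q=p^m>1$ define
\[
\delta(q):=\begin{cases}2/(p-1)&\text{if }p\text{ is odd and }m=1,\\ 2/p&\text{if }p\text{ is odd and }m\geq2,\\ \min(3,\,2+8/q)&\text{if }p=2.\end{cases}
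\]
Then $p^{\delta(q)}\leq c_p$. This is immediate for $p\leq5$, and for $p\geq7$ it follows from $p^2\leq2^{p-1}$. Let $v_p$ denote the $p$-adic valuation on $\QQ$.

\begin{proposition}\label{prop:general}
Let $\C$ be a modular fusion category, $p$ a prime dividing $N$, and $q=p^m$ the largest power of $p$ dividing $N$. Then
\begin{equation}\label{eq:main}
v_p(n)\geq d\cdot(m-\delta(q)).
\end{equation}
Consequently $q\leq c_p\cdot n^{1/d}$ and $N\leq\big(\prod_{p\mid N}c_p\big)\cdot n^{1/d}$.
\end{proposition}

\begin{proof}
The last sentence follows from \eqref{eq:main} and $p^{\delta(q)}\leq c_p$. As $n$ is a product of $d$ conjugates of $D$, it suffices to show $v(D)\geq m-\delta(q)$ for every extension $v$ of $v_p$ to $\QQ(\zeta)$. This is trivial for $q\in\{2,4,8\}$, so we exclude these values.

Let $I:=\{a\in G:a\equiv1\bmod N/q\}\cong(\ZZ/q\ZZ)^\times$ be the inertia group of $p$, and $I_X:=I\cap G_X$. For $a\in I\setminus\{1\}$, the root of unity $\zeta^{a-1}$ has order $p^k$ with $1\leq k\leq m$, and $v(\zeta-\zeta^a)=1/\varphi(p^k)$, where $\varphi$ is Euler's function. Each $k<m$ occurs $\varphi(p^k)$ times. The value $k=m$ occurs when $a\not\equiv1\pmod p$, i.e.\ $\varphi(q)(p-2)/(p-1)$ times. These valuations therefore add up to $m-1/(p-1)$, and Lemma \ref{lem:product} gives, for all $X\in\Oc(\C)$,
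\begin{equation}\label{eq:local}
v(D)\geq v(f_X)\geq m-\frac1{p-1}-\sum_{a\in I_X\setminus\{1\}}v(\zeta-\zeta^a).
\end{equation}
It remains to choose $X$ with $I_X$ small, which we do using Lemma \ref{lem:square}.

\emph{Case $p$ odd, $m\geq2$.} The element $1+N/p$ of the cyclic group $I$ has order $p$, so it lies outside some $I_X$. Then $I_X$ has order prime to $p$, so it embeds in $(\ZZ/p\ZZ)^\times$. The sum in \eqref{eq:local} thus has at most $p-2$ terms, each equal to $1/\varphi(q)\leq1/(p(p-1))$. Hence $v(D)\geq m-2/p$.

\emph{Case $p=2$, $m\geq4$.} The subgroup $J:=\{a\in I:a\equiv1\bmod4\}$ is cyclic of index $2$. Its element $1+N/4$ has order $4$, so it lies outside some $I_X$. Then $I_X\cap J\subset\{1,1+N/2\}$, and so $|I_X\setminus J|\leq2$. In \eqref{eq:local}, $1+N/2$ contributes $1$ and each element of $I_X\setminus J$ contributes $1/\varphi(q/2)=4/q$. Hence $v(D)\geq m-2-8/q$.

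\emph{Case $p$ odd, $m=1$.} We may assume $v(D)<1$. For every $X$, \eqref{eq:local} then reads
\[
p-1-|I_X|\leq(p-1)\,v(f_X)<p-1.
\]
Since $I$ is the inertia group, $(p-1)\,v(x)$ is a multiple of $|H|$ whenever $x\neq0$ is fixed by a subgroup $H\subset I$. Now $I_X$ fixes $f_X$ by \eqref{eq:first}, so $(p-1)\,v(f_X)=p-1-|I_X|$. But $I_\one$ fixes all dimensions, so it also fixes $f_X=D/\dim(X)^2$, and therefore $|I_\one|$ divides $|I_X|$. As $I$ is cyclic, $I_\one\subset I_X$ for all $X$, so $|I_\one|\leq2$ by Lemma \ref{lem:square}. Hence $v(D)=v(f_\one)\geq1-2/(p-1)$.
\end{proof}

\begin{remark}\label{rem:general}
Proposition \ref{prop:general} strengthens \cite[Proposition 4.1]{CPS}. Part (a) there is phrased through the number $s(q)=\max(1,q/c_p)$ of squares in $(\ZZ/q\ZZ)^\times$, and we get $s(q)<n^{1/d}$ for every $d$. Indeed, $p^{\delta(q)}<c_p$ unless $q\in\{2,3,4,8\}$, and for these values $s(q)=1<\rank(\C)\leq n^{1/d}$.

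The categories $\mathcal{A}_p$ of Example \ref{ex:sl2} attain equality in \eqref{eq:main}. The Deligne product of the $\mathcal{A}_p$ for $5\leq p\leq x$ has $N/n^{1/d}=\prod_{5\leq p\leq x}p^{2/(p-1)}$, which is unbounded in $x$. So no absolute constant can replace $\prod_{p\mid N}c_p$. This answers the question in \cite[Remark 4.2]{CPS} in the negative.
\end{remark}

\begin{theorem}\label{thm:main}
Let $\C$ be a modular fusion category with $\FSexp(\C)=p^m$ for a prime $p$ and $m\geq1$.
\begin{enumerate}
\item\label{main:bound} $\FSexp(\C)\leq\Ndim(\C)$ if $p$ is odd, and $\FSexp(\C)\leq4\cdot\Ndim(\C)$ if $p=2$. Equality is attained for every $p$.
\item\label{main:mean} $\FSexp(\C)\leq c_p\cdot\Ndim(\C)^{1/d}$.
\item\label{main:extremal} If $\FSexp(\C)\geq\Ndim(\C)$ and $\dim(\C)\notin\ZZ$, then $\C$ is Fibonacci; in particular $p\neq2$.
\end{enumerate}
\end{theorem}

\begin{proof}
Part \ref{main:mean} is contained in Proposition \ref{prop:general}, and Example \ref{ex:optimal} provides the cases of equality in \ref{main:bound}. In rank $2$ the remaining claims hold by Lemma \ref{lem:rank}\ref{rank:two}. So assume $\rank(\C)\geq3$, whence $n\geq3^d$ by Lemma \ref{lem:rank}\ref{rank:bound}.

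For $N\in\{2,3,4,8\}$, part \ref{main:bound} follows from $n\geq3$. For all other $N$ we have $\delta(N)<1$ if $p$ is odd, and $\delta(N)<3<m$ if $p=2$. Since $v_p(n)$ is an integer, \eqref{eq:main} shows that $N$ divides $n$ in the first case and $4n$ in the second.

For \ref{main:extremal}, suppose $d\geq2$ and $N\geq n$, so $N\geq9$. Then \eqref{eq:main} gives $m\geq v_p(n)\geq2(m-\delta(N))$, i.e.\ $m\leq2\delta(N)$. The only prime power $N\geq9$ satisfying this is $N=16$. In that case $8\mid n$ and $3^d\leq n\leq16$, so $n=16$ and $d=2$. The only real quadratic subfield of $\QQ(\zeta)$ is $\QQ(\sqrt2)$, in which $2$ ramifies. Thus $D/4$ is an irrational, totally positive unit of $\ZZ[\sqrt2]$, i.e.\ a nontrivial power of $3+2\sqrt2$. Then $D$ has a conjugate which is at most $4(3-2\sqrt2)<1$, a contradiction.
\end{proof}

\subsection{A further consequence}

The rounding in the proof of Theorem \ref{thm:main}\ref{main:bound} applies to every prime power exactly dividing $N$, apart from $3$ and $8$. These two are covered by the Cauchy theorem, which states that $N$ and $n$ have the same prime divisors \cite[Theorem 3.9]{BNRW} and which has not been used above.

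\begin{corollary}\label{cor:divides}
If $\C$ is any modular fusion category, then $\FSexp(\C)$ divides $4\cdot\Ndim(\C)$.
\end{corollary}

\begin{proof}
Let $q>1$ be the largest power of a prime dividing $N$. If $q\notin\{2,3,4,8\}$, then $q\mid4n$ by \eqref{eq:main}, as in the proof of Theorem \ref{thm:main}\ref{main:bound}. For $q\in\{2,4\}$ this is trivial, and for $q\in\{3,8\}$ it follows from the Cauchy theorem.
\end{proof}

For nilpotent modular fusion categories this divisibility was obtained in \cite[Section 4.3]{CPS}.

\end{document}
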